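\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[The defocusing NLS equation with large $t$-periodic data]{The defocusing nonlinear Schr\"odinger equation with $t$-periodic data of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We study the large $t$ behavior of the Dirichlet to Neumann map for the defocusing nonlinear Schr\"odinger equation on the half-line, with no restriction on the size of the data. We prove that every smooth periodic function $g_0^b(t)$ has a Neumann partner $g_1^b(t)$ of the same period. The two functions are the boundary values of a bounded time-periodic solution, and they are approached, at any prescribed algebraic rate, by the boundary values of a solution of finite energy. In particular, the algebraic system which Lenells and Fokas solved in formal power series has a solution at every amplitude. We also prove that the Neumann value of every $H^2$ solution is bounded for all time if the Dirichlet datum and its derivative are bounded. For large $t$ the bound is independent of the initial datum, and it is sharp up to an absolute constant.
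\end{abstract}

\maketitle

\noindent
{\small{\sc AMS Subject Classification (2020)}: 35Q55, 37K15, 35B10.}

\noindent
{\small{\sc Keywords}: Dirichlet to Neumann map, time-periodic data, large data, Schur function.}

\section{Introduction}

The unified transform represents the solution of the nonlinear Schr\"odinger (NLS) equation on the half-line in terms of the initial datum and of both the Dirichlet and the Neumann boundary values \cite{FIS}. Only one of the two boundary values can be prescribed. To use the method for large $t$, one must therefore know how the other one behaves.

For Dirichlet data which become periodic, Lenells and Fokas \cite{LF0,LF1,LF2} developed a theory based on the assumption that the Neumann value becomes periodic too. In \cite{LF2} they derived an infinite algebraic system for the Fourier coefficients of the limiting Neumann value and solved it in formal power series in the amplitude. They left its solution at finite amplitude as a problem. The results available at finite amplitude concern special profiles, namely single exponentials \cite{BKS,L1,FLQ} and certain explicit families \cite{L2}. For general data, PDE methods give global solutions \cite{CB}, but with bounds that grow in time \cite{ET}. Control of the Neumann value for all time has been obtained for Dirichlet data that decay fast enough \cite{AK}; see \cite{AK26} for a recent survey. To our knowledge, for a general periodic Dirichlet datum it has been known neither whether a periodic Neumann value exists nor whether the Neumann value stays bounded.

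We answer both questions for the defocusing equation
\begin{equation}\label{nls}
 iu_t+u_{xx}-2|u|^2u=0,\qquad x>0,\quad t>0 .
\end{equation}
Throughout, we write
$$u_0(x)=u(x,0),\qquad g_0(t)=u(0,t),\qquad g_1(t)=u_x(0,t).$$
Our first result (Theorem \ref{periodicth}) is that \emph{for every smooth periodic function $g_0^b$, however large, there is a smooth function $g_1^b$ of the same period such that}
\begin{equation}\label{admissible}
 g_0(t)-g_0^b(t)=O(t^{-7/2}),\qquad g_1(t)-g_1^b(t)=O(t^{-7/2})
\end{equation}
\emph{for some solution of finite energy.} The relations \eqref{admissible} are the ones postulated in \cite{LF2}, and $7/2$ can be replaced by any exponent. The solution converges locally to a time-periodic solution of \eqref{nls}.

Our second result (Theorem \ref{boundth}) applies to all solutions with $g_0$ and $\dot g_0$ bounded, periodic or not. It states that $g_1$ is bounded and that
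\begin{equation}\label{universal}
 \limsup_{t\to\infty}|g_1(t)|\le C\big(M_0^2+\sqrt{M_0M_1}\big),\qquad
 M_0=\limsup_{t\to\infty}|g_0|,\quad M_1=\limsup_{t\to\infty}|\dot g_0|,
\end{equation}
where $C$ is an absolute constant. Thus the equation behaves at the boundary like a dissipative system, although it has no damping.

As in \cite{LF2}, we work with a quotient $Q(t,k)$ of eigenfunctions which satisfies a Riccati equation in $t$. In place of an expansion we use the inequality $|Q|\le 1$. It always holds in the upper half of the $k$-plane. The main point is that, once no waves arrive from $x=+\infty$, it holds in a sector of opening $3\pi/2$ \emph{which depends on the Dirichlet datum only}. Comparing $Q(t,k)$ with $Q(t,-k)$ in the hyperbolic metric then eliminates $g_1$ and leads to \eqref{universal}. Moreover, the analytic functions bounded by $1$ in the sector form a compact convex set, so that the period map is accessible to a fixed point theorem.

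Several ideas are borrowed. The use of the symmetry $k\mapsto -k$ in the global relation goes back to \cite{BFS}. Sakhnovich \cite{S} used the sign of the quadratic form behind Lemma \ref{invlemma}, in the upper half-plane, to recover the initial datum from the boundary values. Step 2 of Section \ref{boundsec} is an analog of the theorems of Breimesser and Pearson \cite{BP} and of Remling \cite{R} on reflectionless limits. Formula \eqref{uJ} is a trace formula of the type introduced in \cite{DT}, and Step 5 of Section \ref{periodicsec} is an instance of the dressing method \cite{ZS}.

\begin{remark}
We do not claim that $g_1^b$ is unique, nor that every solution with Dirichlet datum $g_0^b$ becomes periodic. What we prove for arbitrary solutions is convergence to a compact set which contains $g_1^b$ (Corollary \ref{attractor}). Our solutions lie in $H^2$ for each $t$, whereas those of \cite{LF1,LF2} are required to be of Schwartz class. The method does not apply to the focusing equation, for which the inequality $|Q|\le1$ fails.
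\end{remark}

\section{A non-perturbative approach}

\begin{definition}
A \emph{solution of NLS in the quarter plane} is a function
$$u\in C([0,\infty);H^2(\R_+))\cap C^1([0,\infty);L^2(\R_+))$$
which satisfies \eqref{nls}.
\end{definition}

By a theorem of Carroll and Bu \cite{CB}, exactly one such solution exists for any $u_0\in H^2(\R_+)$ and $g_0\in C^2([0,\infty))$ with $u_0(0)=g_0(0)$.

With a pair of boundary values we associate the Riccati equation
\begin{equation}\label{ric}
 Q_t=p-(4ik^2+2i|g_0|^2)Q-p^\sharp Q^2,\qquad p=2kg_0+ig_1,\quad p^\sharp=2k\bar g_0-i\bar g_1 .
\end{equation}
We write $k=k_1+ik_2$ and $\C_\pm=\{\pm k_2>0\}$. For $M>0$ we set
$$\Omega_M=\C_+\cup\{k_1>M/2\},\qquad \Sigma_M=\{k_1>M/2,\ k_2<0\}.$$

\begin{definition}
Let $I$ be an interval. We call $(g_0,g_1,Q)$ a \emph{Schur triple on $I\times\Omega_M$} if the following holds. The function $g_0$ is locally Lipschitz on $I$ with $|g_0|\le M$, and $g_1$ is integrable on compact subintervals of $I$. The function $Q(t,k)$ is analytic in $k\in\Omega_M$, locally absolutely continuous in $t\in I$, and satisfies \eqref{ric} and $|Q|\le1$.
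\end{definition}

\subsection{Main results}

\begin{theorem}\label{periodicth}
Let $g_0^b\not\equiv0$ be a smooth function of period $\tau=2\pi/\omega$, and let $M=\max|g_0^b|$. There is a smooth function $g_1^b$ of period $\tau$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item There is a $\tau$-periodic function $Q^b$ such that $(g_0^b,g_1^b,Q^b)$ is a Schur triple on $\R\times\Omega_M$.
\item Equation \eqref{nls} has a bounded classical solution $u^b(x,t)$, $x\ge0$, $t\in\R$, which has period $\tau$ in $t$ and satisfies $u^b(0,t)=g_0^b(t)$ and $u^b_x(0,t)=g_1^b(t)$.
\item For any $\nu>0$ and $\eps>0$ there is a solution $u$ of NLS in the quarter plane such that
$$|u(0,t)-g_0^b(t)|+|u_x(0,t)-g_1^b(t)|\le\eps(1+t)^{-\nu},\qquad t\ge0,$$
and $u(x,t)-u^b(x,t)\to0$ as $t\to\infty$, locally uniformly in $x\geq 0$.
\end{enumerate}
\end{theorem}

Let $a_n$, $c_n$, $d_n(k)$ be the Fourier coefficients of $g_0^b$, $g_1^b$, $Q^b$. By part (a), the $d_n$ are bounded analytic functions in $\Omega_M$, and
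$$(4ik^2+in\omega)d_n=2ka_n+ic_n-\sum_{l,m\in\Z}\big[(2k\bar a_l-i\bar c_l)d_m+2i\bar a_la_m\big]d_{n+l-m},\qquad n\in\Z .$$
This is the algebraic system of \cite[Section 5.1]{LF2}, together with the absence of singularities which is required there.

\begin{theorem}\label{boundth}
Let $u$ be a solution of NLS in the quarter plane such that $g_0\in C^1$ and $g_0$, $\dot g_0$ are bounded. Define $M_0,M_1$ as in \eqref{universal}.
\begin{enumerate}[\upshape(a)]
\item The Neumann value $g_1$ is bounded and uniformly continuous on $[0,\infty)$.
\item Every sequence $t_n\to\infty$ has a subsequence along which $g_0(t_n+\cdot)$ and $g_1(t_n+\cdot)$ converge locally uniformly. For every $M>M_0$, the limits are the first two components of a Schur triple on $\R\times\Omega_M$.
\item The estimate \eqref{universal} holds with an absolute constant $C$.
\end{enumerate}
\end{theorem}

In particular, if $\dot g_0$ is bounded and $g_0\to0$, at any rate, then $g_1\to0$. For periodic data we obtain an attractor.

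\begin{corollary}\label{attractor}
Let $g_0^b$ and $M$ be as in Theorem \ref{periodicth}. Let $\mathcal A$ be the set of all $g\in C(\R)$ such that $(g_0^b,g,Q)$ is a Schur triple on $\R\times\Omega_M$ for some $Q$. Then $\mathcal A$ is compact in the topology of locally uniform convergence, and it contains $g_1^b$. If $u$ is as in Theorem \ref{boundth} and $g_0(t)-g_0^b(t)\to0$, then $g_1(n\tau+\cdot)$ tends to $\mathcal A$ as $n\to\infty$.
\end{corollary}

\subsection{Examples}

\begin{example}[Single exponential]
For $\omega,x_0>0$, the solution
$$u=\frac{\sqrt\omega\,e^{i\omega t}}{\sinh(\sqrt\omega(x+x_0))}$$
has $g_0=\alpha e^{i\omega t}$ and $g_1=-\alpha\sqrt{\omega+\alpha^2}\,e^{i\omega t}$, where $\alpha$ takes every positive value as $x_0$ varies. Here $M_0^2+\sqrt{M_0M_1}=\alpha(\alpha+\sqrt\omega)\le\sqrt2\,|g_1|$. Hence \eqref{universal} is sharp up to the constant, for all positive values of $M_0$ and $M_1$.
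\end{example}

\begin{example}[Constant datum]
The solution $u=\alpha/(1+\alpha x)$, $\alpha>0$, has $g_0=\alpha$, $g_1=-\alpha^2$ and $Q=\alpha/(2ik-\alpha)$. Thus $|Q|>1$ exactly in the disk $|k+i\alpha/2|<\alpha/2$. This disk touches both boundary rays of $\Omega_\alpha$, so the vertex of the sector cannot be moved to the left.
\end{example}

\section{Eigenfunctions}

Equation \eqref{nls} is the compatibility condition of
$$\phi_x+ik\sigma_3\phi=\begin{pmatrix}0&u\\ \bar u&0\end{pmatrix}\phi,\qquad
\phi_t+2ik^2\sigma_3\phi=\begin{pmatrix}-i|u|^2&2ku+iu_x\\ 2k\bar u-i\bar u_x&i|u|^2\end{pmatrix}\phi,$$
where $\sigma_3=\operatorname{diag}(1,-1)$. For a matrix $A$ we write $A\cdot w=(A_{11}w+A_{12})/(A_{21}w+A_{22})$. For real $k$, the fundamental solutions of both equations belong to $SU(1,1)$. They therefore act as automorphisms of the unit disk and preserve $|w-w'|/|1-\bar ww'|$.

We identify bounded analytic functions with their boundary values. We shall use that if a uniformly bounded sequence of analytic functions in a half-plane or a quadrant converges pointwise, then the boundary values converge weak-$*$ in $L^\infty$.

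\subsection{The $x$-part}
The quotient $Q=\phi_1/\phi_2$ satisfies
\begin{equation}\label{ricx}
 Q_x=u-2ikQ-\bar uQ^2 .
\end{equation}
Let $u$ belong to $L^2(\R_+)$ or $L^\infty(\R_+)$, and let $k\in\C_+$. By Weyl theory, \eqref{ricx} has exactly one solution with $|Q|\le1$ for all $x\ge0$. It is analytic in $k$ and satisfies
\begin{equation}\label{intx}
 Q(x,k)=-\int_x^\infty e^{2ik(y-x)}(u-\bar uQ^2)\,dy,\qquad\text{so that}\quad |Q|\le \|u\|_\infty/k_2 .
\end{equation}
Its value $q(k)$ at $x=0$ is the \emph{Schur function} of $u$. We need two known results.
\begin{enumerate}[(F1)]
\item (Sylvester and Winebrenner \cite{SW}, Denisov \cite{D}; in this form, \cite[Theorem 1.1]{BG}.) The map $u\mapsto q$ is a bijection from $L^2(\R_+)$ onto the set of analytic functions on $\C_+$ with $|q|\le1$ and $\log(1-|q|^2)\in L^1(\R)$. Moreover, $-\int_\R\log(1-|q|^2)\,dk=\pi\|u\|_2^2$.
\item (Borg--Marchenko uniqueness, \cite[Section 5]{CG}.) Two bounded potentials with the same Schur function coincide.
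\end{enumerate}

Now let $u\in L^2(\R)$ vanish for $x\ll0$. Then $Q(x,k)$ is defined for all real $x$. For $k_2\le0$, let $Q_-(x,k)$ be the solution of \eqref{ricx} which vanishes for $x\ll0$. The function $k\mapsto Q_-(x,-k)$ is the Schur function of the compactly supported potential $y\mapsto-u(x-y)$. In particular $|Q_-|<1$, also on the real axis. For a.e.\ real $k$, the quantities
$$\rho(k)=\frac{|Q-Q_-|}{|1-\bar Q_-Q|},\qquad h(k)=-\log(1-\rho(k)^2)$$
do not depend on $x$. They satisfy $|Q-Q_-|\le2\rho$, and $\rho=|Q|$ for $x\ll0$. By (F1), $h\in L^1(\R)$.

\begin{lemma}\label{H2lemma}
Suppose in addition that $u\in W^{2,a}(\R)$ with $a=2$ or $a=4$. Then $u\in H^2(\R)$ if and only if $\int k^4h\,dk<\infty$.
\end{lemma}

\begin{proof}
For real $k$, equation \eqref{ricx} gives $\partial_x\log(1-|Q|^2)=-2\re(\bar uQ)$. Apply the Poisson formula to the bounded analytic function $\int_{-\infty}^X\bar uQ\,dx$ and let $X\to\infty$. Since $\log(1-|Q(X,\cdot)|^2)\to0$ in $L^1$ by (F1), we obtain
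$$-2\re\int_\R\bar u\,Q(x,i\kappa)\,dx=\frac1\pi\int_\R\frac{\kappa\,h(s)}{s^2+\kappa^2}\,ds,\qquad\kappa>0.$$
By \eqref{intx}, $Q(\cdot,i\kappa)=-(2\kappa-\partial_x)^{-1}(u-\bar uQ^2)$. With $\hat u(s)=\int e^{2isx}u\,dx$, Plancherel's theorem yields
\begin{equation}\label{sumrule}
 \frac1\pi\int_\R\frac{\kappa\,(|\hat u|^2-h)}{s^2+\kappa^2}\,ds=2\re\int_\R\big[(2\kappa+\partial_x)^{-1}\bar u\big]\,\bar u\,Q^2\,dx .
\end{equation}
As $\kappa\to\infty$, both $Q$ and $(2\kappa+\partial_x)^{-1}\bar u$ are $O(\kappa^{-1})$ in $L^a\cap L^\infty$, and
$$Q=-\frac u{2\kappa}-\frac{u'}{4\kappa^2}+O(\kappa^{-3}),\qquad
(2\kappa+\partial_x)^{-1}\bar u=\frac{\bar u}{2\kappa}-\frac{\bar u'}{4\kappa^2}+O(\kappa^{-3})\qquad\text{in }L^a .$$
Since $a\le4$, H\"older's inequality allows us to substitute these expansions in \eqref{sumrule}. The coefficient of $\kappa^{-4}$ is a multiple of $\int(|u|^4)'dx=0$. Hence \eqref{sumrule} equals $\frac14\kappa^{-3}\|u\|_4^4+O(\kappa^{-5})$.

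By monotone convergence, a nonnegative $\varphi\in L^1$ has a finite fourth moment if and only if $\int\kappa\varphi\,(s^2+\kappa^2)^{-1}ds=b_0\kappa^{-1}+b_1\kappa^{-3}+O(\kappa^{-5})$ for some $b_0,b_1$. So $|\hat u|^2$ has a finite fourth moment if and only if $h$ does.
\end{proof}

\begin{lemma}\label{inverselemma}
Let $q$ be analytic in $\C_+$ with $|q|\le1$. Suppose that there is a function $P(k)=\sum_{j=1}^5\alpha_jk^{-j}$ such that
$$\sum_j|\alpha_j|+\int_{|k|>1}k^4|q-P|\,dk\le\Lambda<\infty,$$
the integral being taken over real $k$.
\begin{enumerate}[\upshape(a)]
\item If $q$ is the Schur function of $u\in L^2(\R_+)$, then $\|u\|_{W^{4,\infty}}\le C(\Lambda)$ and $u(0)=2i\alpha_1$.
\item If $\int_{\{|q|>1/2\}}(1+k^4)|\log(1-|q|^2)|\,dk<\infty$, then $q$ is the Schur function of some $u\in H^2(\R_+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extend $u$ to $x<0$ by a function $v\in C_c^\infty((-\infty,0])$. Then $q_-=Q_-(0,\cdot)$ has an asymptotic expansion in powers of $1/k$ on the real axis, obtained by substitution in \eqref{ricx}. The coefficient of $k^{-1}$ is $v(0)/(2i)$. That of $k^{-j}$ is a nonzero multiple of $v^{(j-1)}(0)$ plus a polynomial in lower derivatives and their conjugates. We can thus choose $v$ so that $|q_--P|\le C(\Lambda)|k|^{-6}$ for $|k|\geq1$. We have $\rho\le1$ everywhere and $\rho\le2|q-q_-|$ wherever $|q_-|\le1/2$. Hence $\int(1+k^4)\rho\,dk\le C(\Lambda)$.

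By (F1), $Q(x,\cdot)$ and $Q_-(x,\cdot)$ lie in the Hardy classes of $\C_+$ and $\C_-$. So $Q$ is the Cauchy integral of $Q-Q_-$. By \eqref{ricx}, $2ikQ\to u$ in the sense of distributions as $k\to i\infty$. Consequently,
\begin{equation}\label{uJ}
 u(x)=-\frac1\pi\int_\R(Q-Q_-)(x,k)\,dk,\qquad x\in\R .
\end{equation}
For real $k$ we have $\partial_x(Q-Q_-)=-(2ik+\bar u(Q+Q_-))(Q-Q_-)$. Combining this with \eqref{ricx} and \eqref{uJ}, we find by induction on $j\le4$ that
$$|\partial_x^j(Q-Q_-)|\le C(\Lambda)(1+|k|)^j\rho(k),\qquad |u^{(j)}|\le C(\Lambda)\quad\text{on }\R.$$
In particular $u$ is continuous across $x=0$, so $u(0)=v(0)=2i\alpha_1$.

(b) The hypotheses imply $\log(1-|q|^2)\in L^1$. By (F1), $q$ is the Schur function of some $u\in L^2$. Extend $u$ as in (a). By the Gagliardo--Nirenberg inequality, $u\in L^2\cap W^{4,\infty}\subset W^{2,4}$. Since $\sup_\R|q_-|<1$, we have $h\le C\rho$ where $|q|\le1/2$, and $h\le C|\log(1-|q|^2)|$ elsewhere. Now apply Lemma \ref{H2lemma}.
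\end{proof}

\subsection{The $t$-part}
Let $\psi(t,k)$ be the solution of
$$\psi_t=\mathcal V\psi,\qquad\psi(0,k)=I,\qquad
\mathcal V=\begin{pmatrix}-2ik^2-i|g_0|^2&p\\ p^\sharp&2ik^2+i|g_0|^2\end{pmatrix}.$$
It is entire in $k$, and the solutions of \eqref{ric} are the functions $\psi(t,k)\cdot w$.

If $u$ is a solution of NLS in the quarter plane, then the Schur function $Q(t,k)$ of $u(\cdot,t)$ satisfies \eqref{ric} for $k\in\C_+$ (cf.\ \cite{S}). Indeed, for $t\leq T$ and large $k_2$, equation \eqref{intx} is solved by a contraction in the space of bounded continuous functions of $x$. Hence its solution is $C^1$ in $t$. Let $\mathcal E(x)$ be the difference of the two sides of \eqref{ric}, with $u,u_x$ in place of $g_0,g_1$. Then $\mathcal E$ is bounded, and \eqref{nls} gives $\mathcal E_x=-(2ik+2\bar uQ)\mathcal E$. For large $k_2$ this forces $\mathcal E=0$. The identity $Q(t,k)=\psi(t,k)\cdot Q(0,k)$ extends to $\C_+$ by analyticity.

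The following lemma holds whatever the size of $g_1$.

\begin{lemma}\label{invlemma}
Let $|g_0|\le M$, $k_1\ge M/2$ and $k_2\le0$. Then the forward flow of \eqref{ric} preserves the open unit disk and the closed unit disk.
\end{lemma}

\begin{proof}
Since $p^\sharp=\bar p+4ik_2\bar g_0$, equation \eqref{ric} gives
$$\tfrac12\partial_t|Q|^2=(1-|Q|^2)\re(p\bar Q)+4k_2|Q|^2\big(2k_1+\im(\bar g_0Q)\big).$$
The last term is nonpositive while $|Q|\le1$. Gronwall's inequality for $1-|Q|^2$ proves the claim for the open disk. The claim for the closed disk follows by continuity.
\end{proof}

\begin{corollary}\label{PDEtriple}
Let $u$ be a solution of NLS in the quarter plane with $g_0\in C^1$ and $|g_0|\le M$. Suppose that the Schur function of $u_0$ extends to an analytic function $q$ on $\Omega_M$ with $|q|\le1$. Then $(g_0,g_1,\psi\cdot q)$ is a Schur triple on $[0,\infty)\times\Omega_M$.
\end{corollary}

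\begin{proof}
The function $\psi\cdot q$ is meromorphic in $\Omega_M$. It is bounded by $1$ in $\C_+$ because it is a Schur function, and in the rest of $\Omega_M$ by Lemma \ref{invlemma}.
\end{proof}

\section{The global relation}\label{GRsec}

In our setting the global relation is the statement that $Q$ stays analytic and bounded. To treat general initial data we allow a jump across the real axis. In Lemmas \ref{decaylemma} and \ref{tracelemma} we assume the following.
\begin{enumerate}[(H)]
\item On $[0,T]$ we have $|g_0|\le M$, $|\dot g_0|\le M_1$ and $g_1\in L^1$. The function $Q$ satisfies \eqref{ric} and $|Q|\le1$ on $[0,T]\times(\C_+\cup\Sigma_M)$, and is analytic in $k$. For $k>M/2$, the jump $J(t,k)=Q(t,k+i0)-Q(t,k-i0)$ satisfies $|J(t,k)|\le j(k)$, where $L=\int_{M/2}^\infty kj(k)\,dk<\infty$.
\end{enumerate}
For a Schur triple, $L=0$. No constant in these two lemmas depends on $T$. We set
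$$S_\eps=\{k:\ \pi/2+\eps\le\arg k\le\pi-\eps\},\qquad D(t,k)=Q(t,k)-Q(t,-k).$$
Estimates on $\pm S_\eps$ refer to the points of these two sectors at which $Q$ is defined.

If $\mu:=\re(4ik^2)=-8k_1k_2$ is positive, then \eqref{ric} implies
\begin{equation}\label{duhamel}
 |Q(t,k)|\le e^{-\mu t}+\int_0^te^{-\mu(t-s)}\big(4M|k|+2|g_1(s)|\big)ds .
\end{equation}
Hence, for $t>0$, $Q(t,k)\to0$ as $k\to\infty$ in $\pm S_\eps$. By the maximum principle, $|Q|<1$ for $t>0$.

Let $\pi/2<\theta<\pi$ and $R\ge M/|\cos\theta|$. Let $\gamma$ be the ray $\{re^{i\theta}:r\ge R\}$, oriented outward, and let $\sigma$ be the clockwise arc from $Re^{i\theta}$ to $-Re^{i\theta}$. Suppose that $t>0$ and that $D(t,l)=O(1/l)$ on $\gamma$. Then, for $|k|>R$ and $0<\arg k<\theta$,
\begin{equation}\label{cauchy}
 Q(t,k)=\frac1{\pi i}\bigg(-\int_\gamma\frac{lD(t,l)}{l^2-k^2}\,dl+\int_\sigma\frac{lQ(t,l)}{l^2-k^2}\,dl+\int_R^\infty\frac{lJ(t,l)}{l^2-k^2}\,dl\bigg).
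\end{equation}
To see this, integrate $lQ(t,l)[(l^2-k^2)^{-1}-(l^2-k_0^2)^{-1}]=O(l^{-3})$ around the region $\{|l|>R,\ \theta-\pi<\arg l<\theta\}$, cut along the real axis. Then let $k_0\to\infty$ along a ray with argument in $(\pi/2,\theta)$.

\subsection{An estimate which does not involve $g_1$}

\begin{lemma}\label{decaylemma}
Assume {\upshape(H)} and let $0<\eps\le\pi/8$. For $0<t\le T$,
$$|Q(t,k)|\le C_\eps\,\frac{M+L^{1/2}+b}{|k|}\qquad\text{on }\pm S_\eps,$$
with $b=t^{-1/2}$. If $|Q(0,k)|\le B/|k|$ on $\pm S_{\eps/2}$, the same holds with $b=B$.
\end{lemma}

\begin{proof}
Let $k\in S_{\eps/2}$ and $r=|k|$, so that $\mu\ge4r^2\sin\eps$. Put $R=4M/\sin(\eps/2)$ and assume $r\ge R$. Then $-k\in\Sigma_M$ and $\mu\ge16rM$. The functions $Q^\pm(t)=Q(t,\pm k)$ satisfy
$$Q^\pm_t=\Big[ig_1+i\bar g_1(Q^\pm)^2-i\big(\re(4k^2)+2|g_0|^2\big)Q^\pm\Big]-\mu Q^\pm+f_\pm,\qquad|f_\pm|\le4rM.$$
The vector field in brackets is the same for both signs, and it generates automorphisms of the disk. It therefore does not contribute to the derivative of the invariant
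$$N=|D|\sqrt{W_+W_-},\qquad W_\pm=(1-|Q^\pm|^2)^{-1}.$$
With $W=W_++W_-$, the remaining terms give, wherever $N>0$,
$$\dot N\le-\mu N(W-1)+4rM(1+N)W\le-W\big(\mu N/4-4rM\big).$$
Since $W\ge2$ and $W\ge N$, we have $W\ge1+N/2$. Hence
$$\frac d{dt}\frac N{2+N}\le-\frac\mu8\,\frac N{2+N}\qquad\text{whenever }N\ge\frac{32rM}\mu .$$
As $|D|\le\min(2,N)\le4N/(2+N)$, it follows that
$$|D(t,k)|\le\frac{32rM}\mu+4e^{-\mu t/8}\frac{N(0)}{2+N(0)},$$
where the last fraction is to be read as $1$ if $N(0)$ is undefined. This fraction never exceeds $1$, and under the additional hypothesis it is at most $CB/r$. In both cases $|D(t,k)|\le C_\eps(M+b)/r$.

Now use \eqref{cauchy} with $\theta=\pi-\eps/2$. For $k\in S_\eps$ with $|k|\ge2R$, we have $|l^2-k^2|\ge c_\eps(|l|^2+|k|^2)$ on all three contours. Therefore
$$|Q(t,k)|\le C_\eps\Big(\frac{M+b}{|k|}+\frac{M^2+L}{|k|^2}\Big).$$
Together with $|Q|\le1$, this gives the claim for these $k$. The claim at $-k$ follows from the bound on $D$, and for $|k|\le2R$ it is trivial.
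\end{proof}

\subsection{The Neumann value}
From now on $\theta=3\pi/4$, so that $4ik^2=4r^2$ on $\pm\gamma$, where $r=|k|$. We define
$$Q^\circ=Q-\frac{g_0}{2ik},\qquad D^\circ=D-\frac{g_0}{ik}.$$
For $k\in\gamma$, with $Q^\pm=Q(t,\pm k)$, equation \eqref{ric} gives
\begin{equation}\label{Deq}
\begin{aligned}
 &(\partial_t+4r^2)D^\circ=-\frac{\dot g_0}{ik}+E,\\
 &E=-2i|g_0|^2D+i\bar g_1\big((Q^+)^2-(Q^-)^2\big)-2k\bar g_0\big((Q^+)^2+(Q^-)^2\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{tracelemma}
Assume {\upshape(H)}. Suppose that $|Q(t,k)|\le B/|k|$ on $\pm S_{\pi/8}$ for $0\le t\le T$, where $B\ge M$. Then, for every $R\ge2M$ and a.e.\ $t$,
\begin{equation}\label{trace}
 g_1(t)=-\frac4\pi\int_R^\infty rD^\circ(t,re^{3\pi i/4})\,dr+\frac{4i}\pi\int_\sigma kQ^\circ\,dk+\frac{4i}\pi\int_R^\infty kJ\,dk .
\end{equation}
Moreover, with an absolute constant $C$,
\begin{equation}\label{g1bound}
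 |g_1(t)|\le C\big(B^2+L+\sqrt{MM_1}+Bt^{-1/2}\big).
\end{equation}
After a change on a null set, $g_1$ has a modulus of continuity on $[t_0,T]$ which depends only on $t_0>0$, $M$, $M_1$, $B$ and $j$.
\end{lemma}

\begin{proof}
We have $|D^\circ(0,k)|\le3B/r$ and $|E|\le CB^3/r+CB^2|g_1|/r^2$. The integral $\int_0^te^{-4r^2(t-s)}\dot g_0\,ds$ is bounded by $M_1/(4r^2)$, and also, after an integration by parts, by $2M$. So \eqref{Deq} implies
\begin{equation}\label{Dbound}
 r|D^\circ|\le3Be^{-4r^2t}+\min\Big(2M,\frac{M_1}{4r^2}\Big)+\frac{CB^3}{r^2}+\frac{CB^2}r\int_0^te^{-4r^2(t-s)}|g_1(s)|\,ds .
\end{equation}
In particular, $rD^\circ$ is integrable over $(0,T)\times(R,\infty)$.

Formula \eqref{cauchy} also holds for the function $1/k$, hence for $Q^\circ$. Let $k\to\infty$ along $\arg k=5\pi/8$. By dominated convergence, $4k^2Q^\circ$ tends in $L^1(0,T)$ to the right-hand side of \eqref{trace}. On the other hand, \eqref{ric} can be written as
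$$Q_t=ig_1-4ik^2Q^\circ-2i|g_0|^2Q-p^\sharp Q^2 .$$
Since $Q=O(1/k)$, this shows that $4k^2Q^\circ\to g_1$ in the sense of distributions. This proves \eqref{trace}.

Take $R=AB$ with $A\ge2$. The integral over $\sigma$ is $O(R^2)$ because $|Q|\le1$. By \eqref{trace} and \eqref{Dbound},
$$|g_1|\le F+K*|g_1|,$$
where $*$ denotes convolution on $[0,t]$ and
$$F(t)=C\big(A^2B^2+L+\sqrt{MM_1}+Bt^{-1/2}\big),\qquad K(t)=CB^2\int_R^\infty\frac{e^{-4r^2t}}r\,dr .$$
We have $\|K\|_1\le CA^{-2}$. Since $\int_0^te^{-4r^2(t-s)}s^{-1/2}ds\le Cr^{-2}t^{-1/2}$, we also have $K*F\le CA^{-2}F$. Fix the absolute constant $A$ so that $\|K\|_1\le1/2$ and $K*F\le F/2$. Iteration gives $|g_1|\le2F+K^{*n}*|g_1|$, and the last term tends to $0$ in $L^1$. This proves \eqref{g1bound}.

For $t\ge t_0$, \eqref{Dbound} and \eqref{g1bound} bound $r|D^\circ|$ by a constant times $r^{-2}$, and $k|J|\le kj$. By \eqref{ric} and \eqref{g1bound}, the integrands in \eqref{trace} are Lipschitz in $t\geq t_0$, uniformly for bounded $k$. The last assertion follows.
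\end{proof}

\begin{lemma}\label{uniquelemma}
Let $(g_0,g_1,Q)$ and $(g_0,\tilde g_1,\tilde Q)$ be Schur triples on $[0,T]\times\Omega_M$. Suppose that $Q(0,\cdot)=\tilde Q(0,\cdot)$ and that this function is $O(1/k)$ on $\pm S_{\pi/16}$. Then the triples coincide.
\end{lemma}

\begin{proof}
By Lemma \ref{decaylemma}, Lemma \ref{tracelemma} applies to both triples. Put $\eta=g_1-\tilde g_1$ and $y=Q-\tilde Q$. Then
$$y_t=-\big(4ik^2+2i|g_0|^2+p^\sharp(Q+\tilde Q)\big)y+i\eta+i\bar\eta\tilde Q^2,\qquad y(0,k)=0.$$
Take $R\geq\max(1,2M)$, and let all norms refer to an interval $(0,T')$. On $\sigma$ we get $\|y\|_\infty\le C_R\|\eta\|_1$. On $\pm\gamma$ we have $|p^\sharp(Q+\tilde Q)|\le C(1+|g_1|)$, so that
$$|y(t)|\le C\int_0^te^{-4r^2(t-s)}|\eta(s)|\,ds,\qquad\|y\|_\infty\le C\|\eta\|_1,\qquad\|y\|_1\le Cr^{-2}\|\eta\|_1,$$
with $C$ independent of $R$ and $T'$. Furthermore,
$$|E-\tilde E|\le C(1+|g_1|/r)\big(|y(t,k)|+|y(t,-k)|\big)+C|\eta|/r^2 .$$
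Hence $\|E-\tilde E\|_1\le C\|\eta\|_1/r$, and \eqref{Deq} gives $\|D^\circ-\tilde D^\circ\|_1\le Cr^{-3}\|\eta\|_1$. By \eqref{trace},
$$\|\eta\|_1\le(C/R+C_RT')\|\eta\|_1 .$$
Choosing $R$ large and then $T'$ small, we get $\eta=0$ on $(0,T')$. The constants are uniform on $[0,T]$, so the argument can be repeated.
\end{proof}

\begin{lemma}\label{entirelemma}
Let $(g_0,g_1,Q)$ be a Schur triple on $\R\times\Omega_M$ with $|\dot g_0|\le M_1$. Then
$$|Q|\le C_\eps M/|k|\quad\text{on }\pm S_\eps,\qquad|g_1|\le C\big(M^2+\sqrt{MM_1}\big),$$
and $g_1$ has a modulus of continuity depending only on $M$ and $M_1$. If the triple is periodic in $t$ and $g_0$ is smooth, then $g_1$ is smooth.
\end{lemma}

\begin{proof}
For the first assertions, apply Lemmas \ref{decaylemma} and \ref{tracelemma} with the initial time tending to $-\infty$.

In the periodic case, suppose that $g_1$ lies in the periodic Sobolev space $H^s$ for some $s\ge0$. This is true for $s=0$. We use the inequality $\|fg\|_{H^s}\le C(\|f\|_{H^s}\|g\|_\infty+\|f\|_\infty\|g\|_{H^s})$. By \eqref{ric}, $Q(\cdot,k)\in H^{s+1}$, locally uniformly in $k$. On $\pm\gamma$,
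$$Q=(\partial_t+4r^2)^{-1}\big(p-2i|g_0|^2Q-p^\sharp Q^2\big),\qquad\|Q\|_\infty\le C/r,$$
so that $\|Q\|_{H^s}\le Cr^{-2}(r+\|Q\|_{H^s})$. For large $R$ this gives $\|Q\|_{H^s}\le C/r$, and then $\|E\|_{H^s}\le C/r$. Since $|4r^2+in\omega|\ge c\,r^{3/2}(1+|n|)^{1/4}$ for $r\geq 1$, equation \eqref{Deq} yields $\|D^\circ\|_{H^{s+1/4}}\le Cr^{-5/2}$. By \eqref{trace}, $g_1\in H^{s+1/4}$. Induction completes the proof.
\end{proof}

\section{Proof of Theorem \ref{boundth}}\label{boundsec}

For $k\in\C_+$, let $Q(t,k)$ be the Schur function of $u(\cdot,t)$.

\medskip
{\bf Step 1.}
Fix $M>\sup|g_0|$. Extend $u_0$ to a function in $H^2(\R)$ which vanishes for $x\ll0$, and let $Q_-$, $\rho$, $h$ refer to this extension. Define
$$Q(t,k)=\psi(t,k)\cdot Q_-(0,k),\qquad k\in\Sigma_M .$$
By Lemma \ref{invlemma}, this function is analytic in $k$ and bounded by $1$. Since $\psi\in SU(1,1)$ for real $k$, the jump satisfies $|J(t,k)|\le2\rho(k)$ for all $t$. As $\rho^2\le h$, Lemma \ref{H2lemma} and the Cauchy--Schwarz inequality give $\int_{M/2}^\infty k\rho\,dk<\infty$. So (H) holds for every $T$, with $j=2\rho$. By \eqref{intx}, $Q(0,k)=O(1/k)$ on $\pm S_{\pi/16}$.

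Lemmas \ref{decaylemma} and \ref{tracelemma} now show that $g_1$ is bounded and uniformly continuous on $[1,\infty)$. It is continuous on $[0,1]$, so (a) is proved.

\medskip
{\bf Step 2.}
By (a) and the theorems of Arzel\`a--Ascoli and Montel, we may pass to a subsequence along which $g_0(t_n+t)$, $g_1(t_n+t)$ and $Q(t_n+t,k)$ converge locally uniformly for $t\in\R$ and $k\in\C_+$. The limits $g_0^\infty,g_1^\infty,Q^\infty$ satisfy \eqref{ric}. We have to continue $Q^\infty$ to $\Omega_M$ for any given $M>M_0$.

Choose $T$ such that $|g_0|\le M$ on $[T,\infty)$. For $t\ge T$, $k\in\overline{\Sigma}_M$ and $|w|<1$, write
$$\big(\psi(t,k)\psi(T,k)^{-1}\big)\cdot w=\sum_{m\ge0}f_m(t,k)w^m .$$
By Lemma \ref{invlemma}, the left-hand side is bounded by $1$. So the $f_m$ are analytic in $\Sigma_M$, continuous on its closure, and $|f_m|\le1$.

Let $k=re^{-i\pi/4}$. The difference $y$ of two solutions of \eqref{ric} in the unit disk satisfies $\partial_t|y|\le(-4r^2+4rM+2\|g_1\|_\infty)|y|$. For large $r$, it follows that $f_m(t,k)\to0$ as $t\to\infty$, for each $m\ge1$. By Vitali's theorem the same is true throughout $\Sigma_M$. Hence $f_m(t,\cdot)\to0$ weak-$*$ in $L^\infty(M/2,\infty)$.

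By (F1), $|Q(T,k)|<1$ for a.e.\ real $k$. Thus, for a.e.\ $k>M/2$,
$$Q(t,k+i0)-f_0(t,k)=\sum_{m\ge1}f_m(t,k)\,Q(T,k+i0)^m .$$
The left-hand side is bounded by $2$. On each set $\{|Q(T,k+i0)|\le1-\delta\}$ the series converges uniformly in $t$ and $k$. Therefore the left-hand side tends to zero weak-$*$ as $t\to\infty$.

Along a further subsequence, $f_0(t_n+t,k)$ converges locally uniformly on $\R\times\Sigma_M$ to a solution of the limiting equation \eqref{ric} which is bounded by $1$. By what we have just shown, this solution has the same boundary values on $(M/2,\infty)$ as $Q^\infty$. By Morera's theorem it is the analytic continuation of $Q^\infty$. This proves (b).

\medskip
{\bf Step 3.}
Choose $t_n$ so that $|g_1(t_n)|$ tends to $\limsup|g_1|$. The limit $g_0^\infty$ has Lipschitz constant at most $M_1$. Lemma \ref{entirelemma} gives $|g_1^\infty(0)|\le C(M^2+\sqrt{MM_1})$ for every $M>M_0$, which proves (c). \qed

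\medskip
In Corollary \ref{attractor}, the compactness of $\mathcal A$ follows from Lemma \ref{entirelemma} and Montel's theorem. The convergence follows from (b), because $\Omega_{M_0}$ is the union of the sets $\Omega_M$ with $M>M_0$. The inclusion $g_1^b\in\mathcal A$ is Theorem \ref{periodicth}(a).

\section{Proof of Theorem \ref{periodicth}}\label{periodicsec}

\subsection{Motivation}
A periodic response is a fixed point of the period map. In general there is no fixed point in $H^2$, because the boundary keeps emitting waves. We therefore look for one in the set
$$\mathcal K=\{q\text{ analytic in }\Omega_M:\ |q|\le1\},$$
which is convex and is compact for locally uniform convergence.

There are two obstacles. A general $q\in\mathcal K$ does not come from an $H^2$ potential. Also, a fixed point might contain incoming waves, and would then be out of reach of decaying initial data. We overcome both by composing the period map with a strict contraction of the disk, as in Wolff's proof of the Denjoy--Wolff theorem. In the limit, the contraction selects the attracting fixed point of the monodromy matrix in every spectral gap. The other Floquet solution then decays in time, and it can be used to close the gaps at a cost which vanishes as $t\to\infty$.

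\subsection{Proof of Theorem \ref{periodicth}}

{\bf Step 1.}
For $k\in\Omega_M$ and $0<\delta<1$, put
$$\zeta=6M+e^{-i\pi/4}(k-M/2),\qquad\chi_\delta=e^{-\delta\sqrt\zeta},\qquad q_*=\frac{e^{-i\pi/4}g_0^b(0)}{2i\zeta}.$$
We have $|\arg\zeta|\le3\pi/4$ and $|\zeta|\ge3\sqrt2M$. Hence $|q_*|\le1/6$ and $\re\sqrt\zeta\ge|\zeta|^{1/2}/3$. Writing $1-\chi_\delta=\int_0^\delta\sqrt\zeta\,e^{-s\sqrt\zeta}ds$, we find $|1-\chi_\delta|\le3(1-|\chi_\delta|)$. Define
\begin{equation}\label{Tdelta}
 T_\delta w=\chi_\delta w+(1-\chi_\delta)q_*,\qquad\text{so that}\quad|T_\delta w|\le\tfrac12(1+|\chi_\delta|)\quad\text{for }|w|\le1 .
\end{equation}

Let $q\in\mathcal K$. Then $\sup|T_\delta q|<1$, and $T_\delta q-q_*$ decays faster than any power of $k$, uniformly in $q$. Also $q_*=g_0^b(0)/(2ik)+O(k^{-2})$ is rational. By Lemma \ref{inverselemma}, $T_\delta q$ is the Schur function of some $u_0\in H^2(\R_+)$ with $u_0(0)=g_0^b(0)$. Solve NLS with data $u_0$ and $g_0^b$. Corollary \ref{PDEtriple} gives a Schur triple $(g_0^b,g_1,Q)$ with $Q(0,\cdot)=T_\delta q$. We define
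$$\Phi_\delta:\mathcal K\to\mathcal K,\qquad\Phi_\delta(q)=Q(\tau,\cdot).$$

We shall use the following compactness property.
\begin{enumerate}[(C)]
\item Let $(g_0^b,g_{1,n},Q_n)$ be Schur triples on $[0,\tau]\times\Omega_M$ with $|Q_n(0,k)|\le B/|k|$ on $\pm S_{\pi/16}$. Then, along a subsequence, $g_{1,n}$ converges in $L^1(0,\tau)$, $Q_n$ converges locally uniformly on $[0,\tau]\times\Omega_M$, and the limit is a Schur triple.
\end{enumerate}
Indeed, by Lemmas \ref{decaylemma} and \ref{tracelemma}, the $g_{1,n}$ are bounded by $C(1+t^{-1/2})$ and are equicontinuous away from $t=0$. The rest follows from \eqref{ric} and Montel's theorem.

If $q_n\to q$ in $\mathcal K$, then (C) applies to the corresponding triples. By Lemma \ref{uniquelemma}, every limit is the triple which corresponds to $q$. Hence $\Phi_\delta$ is continuous. By the Schauder--Tychonoff theorem it has a fixed point $q_\delta$.

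\medskip
{\bf Step 2.}
Let $(g_0^b,g_{1,\delta},Q_\delta)$ be the triple which corresponds to $q_\delta$. Thus $Q_\delta(0,\cdot)=T_\delta q_\delta$ and $Q_\delta(\tau,\cdot)=q_\delta$. Lemma \ref{decaylemma} with $b=\tau^{-1/2}$ gives $|q_\delta|\le C/|k|$ on $\pm S_{\pi/16}$, with $C$ \emph{independent of} $\delta$. Since $|T_\delta q_\delta|\le|q_\delta|+2|q_*|$, property (C) applies as $\delta\to0$.

We obtain a sequence $\delta\to0$ and a limiting triple $(g_0^b,g_1^b,Q^b)$. As $\chi_\delta\to1$, we have $Q^b(0,\cdot)=Q^b(\tau,\cdot)$. The periodic extension is a Schur triple on $\R\times\Omega_M$, and $g_1^b$ is smooth by Lemma \ref{entirelemma}. This proves (a).

\medskip
{\bf Step 3.}
From now on, $\psi$ and $\mathcal V^b$ refer to the pair $(g_0^b,g_1^b)$, and
$$Z(k)=\psi(\tau,k),\qquad G(k)=(\tr Z(k))^2-4 .$$
Substitute a power series in $1/k$ in \eqref{ric}. For each $n\geq1$ this gives a polynomial $P_n(t,k)=g_0^b(t)/(2ik)+\cdots$ in $1/k$, with smooth periodic coefficients, which satisfies \eqref{ric} up to $O(k^{-n})$.

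Let $0\le t\le\tau$, and let $k$ be large with $|\im k^2|\le1$. The vector
$$\phi=\begin{pmatrix}P_n\\1\end{pmatrix}\exp\int_0^t\big(2ik^2+i|g_0^b|^2+p^\sharp P_n\big)dt'=\begin{pmatrix}P_n\\1\end{pmatrix}e^{2ik^2t+O(1/k)}$$
satisfies $\phi_t=\mathcal V^b\phi+O(k^{-n})$. So does the vector $(\overline{\phi_2(\bar k)},\overline{\phi_1(\bar k)})^T$. Together they form a matrix $\Psi=e^{-2ik^2t\sigma_3}+O(1/k)$, and Gronwall's inequality gives $\psi=\Psi(t)(I+O(k^{-n}))\Psi(0)^{-1}$. Consequently $\psi$ is bounded on $[0,\tau]\times\R$, and
\begin{equation}\label{Gasym}
 G(k)=-4\sin^2(2k^2\tau)+O(1/k),\qquad\det(Z\xi,\xi)=O(k^{-n})\quad\text{for }\xi=(P_n(0,k),1)^T .
\end{equation}

In particular, the entire function $G$ does not vanish identically. Use $k^2$ as a variable. By Rouch\'e's theorem, in a disk of fixed radius around each large zero of $\sin(2k^2\tau)$, $G$ is a monic quadratic polynomial times a function bounded away from zero. Outside these disks, $G$ is bounded away from zero for large real $k$. Hence there is a $\beta\in(0,1/2)$ such that
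\begin{equation}\label{Gint}
 \int_\R\frac{|G(s)|^{-\beta}}{1+s^2}\,ds<\infty .
\end{equation}

\medskip
{\bf Step 4.}
We determine $Q^b$ on the real axis. Let $Z_\delta$ be the monodromy matrix of $(g_0^b,g_{1,\delta})$, so that $Z_\delta\to Z$ pointwise. For a.e.\ real $s$, the point $w_\delta=Q_\delta(0,s)$ is fixed by the map $w\mapsto T_\delta(Z_\delta(s)\cdot w)$. By \eqref{Tdelta}, this map sends the closed unit disk into the open one. By the Schwarz lemma, its derivative at $w_\delta$ has modulus at most $1$:
$$|\chi_\delta|\,\big|(Z_\delta)_{21}w_\delta+(Z_\delta)_{22}\big|^{-2}\le1 .$$
Thus every limit point $w$ of $w_\delta$ satisfies $|w|\le1$, and $(w,1)^T$ is an eigenvector of $Z(s)$ whose eigenvalue has modulus at least $1$.

Since $Z(s)\in SU(1,1)$, there is exactly one such $w$ when $G(s)\ne0$. If $G(s)<0$, then $|w|<1$ and the other eigenvector is $(1,\bar w)^T$. If $G(s)>0$, the eigenvalues are real and both fixed points lie on the unit circle. So $w_\delta$ converges a.e., and its limit is the boundary value $Q^b(0,s)$. We have obtained the radiation condition
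\begin{equation}\label{radiation}
 Z\xi^b=z\xi^b,\qquad\xi^b=(Q^b(0,s),1)^T,\qquad|z(s)|>1\ \text{ a.e.\ on }\ \mathcal G:=\{s\in\R:G(s)>0\}.
\end{equation}
As $|Q^b|=1$ a.e.\ on $\mathcal G$ and $|Q^b|<1$ in $\Omega_M$, we have $\mathcal G\subset(-\infty,M/2]$.

Write the other eigenvector as $(1,w')^T$, where $|w'|\le1$. Expanding $\xi=(w,1)^T$ in the two eigenvectors, we find for any $w\in\C$ that
\begin{equation}\label{detid}
 |\det(Z\xi,\xi)|\,|1-Q^bw'|=|G|^{1/2}\,|w-Q^b|\,|1-ww'| .
\end{equation}
If $G<0$, take $w$ of modulus one with $\bar wQ^b\le0$. This gives
\begin{equation}\label{band}
 1-|Q^b(0,s)|^2\ge c\,|G(s)|^{1/2}\qquad\text{where }G(s)<0 .
\end{equation}
Next take $w=P_n(0,s)$ with $|s|$ large. By \eqref{Gasym} and \eqref{detid},
$$|Q^b-P_n|\le C\min\big(1,|s|^{-n}|G|^{-1/2}\big)\le C|s|^{-2\beta n}|G|^{-\beta}.$$
The same argument applies with any initial time in place of $0$. By \eqref{Gint}, for every $N$ and all large $n$,
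\begin{equation}\label{Qbreal}
 \sup_t\int_{|s|>1}|s|^N|Q^b(t,s)-P_n(t,s)|\,ds<\infty .
\end{equation}

\medskip
{\bf Step 5.}
We close the gaps. We may assume that $\nu$ is an integer. For $s\in\mathcal G$, $t\geq0$ and a small parameter $\eta>0$, put
$$X(t,s)=\psi(t,s)\big(z(s)I-Z(s)\big),\qquad\lambda(s)=\eta\,e^{-s^2}G(s)^{\nu+2},\qquad v=I-\lambda XX^*\sigma_3 .$$
Put $\lambda=0$ and $v=I$ on $\R\setminus\mathcal G$. The columns of $X$ are multiples of the Floquet solution with multiplier $z^{-1}$. Since $\psi^*\sigma_3\psi=\sigma_3$ and $|z|\ne1$, it follows that $X^*\sigma_3X=0$. Hence
\begin{equation}\label{vprop}
 \det v=1,\qquad v^*\sigma_3=\sigma_3v,\qquad v(t,s)=\psi(t,s)v(0,s)\psi(t,s)^{-1}.
\end{equation}

We have $X(t+\tau,s)=z^{-1}X(t,s)$ and $|z|\ge1+\sqrt G/2$, and $G$ is bounded on $\R$. Moreover, $|\partial_s\psi|\le C(1+|s|)$ for $t\le\tau$, and $|z'|\le C(1+|s|)G^{-1/2}$. Therefore, on $\mathcal G$,
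$$|v-I|+|\partial_sv|\le C\eta\,e^{-s^2/2}G^{\nu+1}(1+t)e^{-ct\sqrt G}\le C\eta\,e^{-s^2/2}(1+t)^{-\nu}.$$
Also $v-I$ vanishes at the endpoints of $\mathcal G$. So $s^j(v-I)$ has norm $O(\eta(1+t)^{-\nu})$ in $H^1(\R)$ for every $j$. The same holds for its $t$-derivatives, each of which only costs two powers of $s$.

Consider the Riemann--Hilbert problem $Y_+=Y_-v$ on $\R$, with $Y\to I$ as $k\to\infty$. The space $H^1(\R)$ is an algebra on which the Cauchy projections are bounded. For small $\eta$, the problem therefore has a unique solution, given by a Neumann series:
$$Y(t,k)=I+\frac1{2\pi i}\int_\R\frac{Y_-(t,s)(v(t,s)-I)}{s-k}\,ds .$$
It is smooth in $t$, analytic off $\overline{\mathcal G}$, and continuous up to the real axis from either side. Uniformly in $k$, we have $Y-I=O(\eta(1+t)^{-\nu})$. For every $n$,
\begin{equation}\label{Yexp}
 Y=I+\sum_{j=1}^n\frac{Y_j(t)}{k^j}+O(k^{-n-1}),\qquad Y_j(t)=O\big(\eta(1+t)^{-\nu}\big),
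\end{equation}
uniformly in $t\geq0$ and up to the real axis, and $Y_t=O(1/k)$. By \eqref{vprop} and uniqueness, $\det Y=1$ and $Y(t,\bar k)^*\sigma_3Y(t,k)=\sigma_3$.

By \eqref{vprop}, the jump matrix of $Y\psi$ does not depend on $t$. Hence
$$\mathcal V:=(Y\psi)_t(Y\psi)^{-1}=Y\mathcal V^bY^{-1}+O(1/k)$$
is entire. It is thus a polynomial in $k$ with leading term $-2ik^2\sigma_3$. It is traceless and satisfies $\mathcal V(\bar k)^*\sigma_3+\sigma_3\mathcal V(k)=0$. So there are smooth functions $g_0(t)$, $g_1(t)$ and a quadratic polynomial $\alpha=2k^2+\cdots$ such that
$$\mathcal V=\begin{pmatrix}-i\alpha&2kg_0+ig_1\\2k\bar g_0-i\bar g_1&i\alpha\end{pmatrix}.$$
Since $\det\mathcal V=\det\mathcal V^b+O(k)=4k^4+O(k)$, we must have $\alpha=2k^2+|g_0|^2$. Thus $\mathcal V$ is the matrix of the $t$-part for the pair $(g_0,g_1)$. Comparing coefficients, we find $g_0=g_0^b+2i(Y_1)_{12}$, while $g_1-g_1^b$ is a polynomial in the entries of $Y_1,Y_2$ which has bounded coefficients and no constant term. Hence
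\begin{equation}\label{close}
 |g_0-g_0^b|+|g_1-g_1^b|\le C\eta(1+t)^{-\nu}.
\end{equation}
We fix $\eta$ so small that $C\eta\le\eps$ and that all entries of $Y-I$ are at most $1/10$ in modulus.

\medskip
{\bf Step 6.}
We show that $(g_0,g_1)$ are the boundary values of a solution. The function $Q=Y\cdot Q^b$ is bounded and analytic in $\Omega_M$, and it satisfies \eqref{ric} for the pair $(g_0,g_1)$. On the real axis, $Y_+^*\sigma_3Y_+=v^*Y_-^*\sigma_3Y_+=\sigma_3v$. Applying this form to the vector $(Q^b,1)^T$, we get
\begin{equation}\label{defect}
 (1-|Q|^2)\,\big|(Y_+)_{21}Q^b+(Y_+)_{22}\big|^2=1-|Q^b|^2+\lambda\,\big|X^*\sigma_3(Q^b,1)^T\big|^2 .
\end{equation}
So $|Q|\le1$ on $\R$, and hence in $\C_+$.

Next consider $k\in\Sigma_M$ with $k_1$ large. If $|k_2|\ge k_1$, then \eqref{duhamel} with initial time tending to $-\infty$ gives $|Q^b|\le C/k_1$. If $|k_2|\le k_1$, the same bound follows from Lemma \ref{entirelemma} and the Phragm\'en--Lindel\"of principle, applied to $kQ^b$ in the region bounded by $\pm\gamma$ and $\sigma$. Choose $M'\ge\max(M,\sup|g_0|)$ so large that $|Q^b|\le1/2$ in $\Sigma_{M'}$. Then $|Q|\le1$ in $\Sigma_{M'}$. Thus $(g_0,g_1,Q)$ is a Schur triple on $[0,\infty)\times\Omega_{M'}$. By Lemma \ref{entirelemma} and \eqref{Yexp}, $Q(0,k)=O(1/k)$ on $\pm S_{\pi/16}$.

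By \eqref{Qbreal} and \eqref{Yexp}, for every $N$ there is a polynomial $P(t,k)=g_0(t)/(2ik)+\cdots$ in $1/k$, with bounded coefficients, such that
\begin{equation}\label{Qreal}
 \sup_{t\ge0}\int_{|s|>1}|s|^N|Q(t,s)-P(t,s)|\,ds<\infty .
\end{equation}
In particular, every power of $s$ is integrable over the set $\{|Q(0,s)|>1/2\}$.

We now use the radiation condition. On $\mathcal G$, since $Z^*\sigma_3=\sigma_3Z^{-1}$, equation \eqref{radiation} gives
$$X(0,s)^*\sigma_3\xi^b=\sigma_3(zI-Z^{-1})\xi^b=(z-z^{-1})\sigma_3\xi^b .$$
This vector has squared norm $2G$. Together with \eqref{band} and \eqref{defect}, this shows that
$$1-|Q(0,s)|^2\ge c\,e^{-s^2}|G(s)|^{\nu+3}\qquad\text{for a.e.\ }s\in\R .$$
Hence $|\log(1-|Q(0,s)|^2)|\le C(1+s^2+|G|^{-\beta/2})$. By \eqref{Gint} and the Cauchy--Schwarz inequality, $Q(0,\cdot)$ satisfies the hypothesis of Lemma \ref{inverselemma}(b). It is therefore the Schur function of some $u_0\in H^2(\R_+)$ with $u_0(0)=g_0(0)$.

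Let $u$ be the solution of NLS in the quarter plane with data $u_0$ and $g_0$. By Corollary \ref{PDEtriple} and Lemma \ref{uniquelemma}, its Neumann value is $g_1$, and the Schur function of $u(\cdot,t)$ is $Q(t,\cdot)$. In view of \eqref{close}, this proves the estimate in (c).

\medskip
{\bf Step 7.}
By \eqref{Qreal} and Lemma \ref{inverselemma}(a), $u(\cdot,t)$ is bounded in $W^{4,\infty}(\R_+)$, uniformly in $t$. By \eqref{nls}, $u_t$ is bounded in $W^{2,\infty}$ and $u_{tt}$ is bounded in $L^\infty$. So the translates $u(x,t+n\tau)$, together with their derivatives $u_x,u_{xx},u_t$, are precompact for locally uniform convergence.

Let $u^b$ be any limit as $n\to\infty$. It is a bounded classical solution for $x\geq0$, $t\in\R$. By \eqref{close}, its boundary values are $g_0^b$ and $g_1^b$. A limit of solutions of \eqref{ricx} bounded by $1$ is again such a solution. Hence the Schur function of $u^b(\cdot,t)$ is $\lim_nQ(t+n\tau,\cdot)=Q^b(t,\cdot)$.

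By (F2), $u^b$ is determined by $Q^b$. It is therefore $\tau$-periodic, and it does not depend on the subsequence, on $\nu$, or on $\eps$. It follows that the whole sequence of translates converges to $u^b$. This proves (b) and completes the proof of (c). \qed

\end{document}
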